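\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\C{{\bf C}}
\newcommand\Chat{{\hat{\C}}}
\renewcommand\P{{\bf P}}
\renewcommand\phi{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\SL{\mathrm{SL}}
\newcommand\Poly{\mathrm{Poly}}
\newcommand\Polybar{\overline{\mathrm{Poly}}}
\newcommand\Ratbar{\overline{\mathrm{Rat}}}
\newcommand\Mbar{\overline{\mathrm{M}}}
\newcommand\MP{\mathrm{MP}}
\newcommand\MPhat{\widehat{\mathrm{MP}}}
\newcommand\dv{\operatorname{div}}
\newcommand\rep[1]{\langle #1\rangle}
\newcommand\heading[1]{\par\bigskip\noindent{\bf #1}}

\begin{document}

\title{Optimal finiteness for degenerate polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

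\begin{abstract}
Let $\MPhat_d$ be the compactification of the moduli space of complex polynomials of degree $d$ which resolves all the iterate maps between GIT compactifications. We show that the first $n$ iterates embed $\MPhat_d$ as a projective variety when $(1-1/d)^n\le 1/2$, and that otherwise they fail even to separate its points. This variety is not normal for any $d\geq 3$. We also give a sharp bound for the number of atoms in a degenerate limit of measures of maximal entropy, in terms of the mass left in the plane.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{D:finite}, DeMarco proved two finiteness theorems about sequences which leave every compact subset of
$$\MP_d=\Poly_d/\Aut(\C),$$
the space of affine conjugacy classes $[f]$ of polynomials of degree $d\ge2$. This article gives each of them a sharp form. The principal result is the second one, Theorem \ref{embedding}.

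\heading{Maximal measures.}
Write $\mu_f$ for the measure of maximal entropy of $f$. By \cite[Theorem 1.1]{D:finite}, a weak limit of $\mu_f$ along a divergent sequence has finitely many points in its support. It is observed there that the number of points is unbounded, and that it can be large only if most of the mass is at infinity. We make this relation precise.

\begin{theorem}\label{atoms}
Let $\mu$ be a weak limit on $\Chat$ of the measures $\mu_f$ along a sequence which diverges in $\MP_d$. If $\mu(\C)>0$, then
$$\#(\C\cap\operatorname{supp}\mu)\le \mu(\C)^{-\alpha}+d-1,
\qquad \alpha=\frac{\log(d-1)}{\log d-\log(d-1)}.$$
For every $k\ge1$, equality holds for some such limit with $\mu(\C)=(1-1/d)^k$.
\end{theorem}

\heading{Moduli space compactification.}
Let $\Mbar_D$ be Silverman's GIT compactification of the moduli space of rational maps of degree $D$ \cite{Silverman}. Denote by
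$$\Gamma_d(n)\subset \Mbar_d\times\Mbar_{d^2}\times\cdots\times\Mbar_{d^n}$$
the closure of the image of $\MP_d$ under $[f]\mapsto([f],[f^2],\dots,[f^n])$, with its reduced structure, and put $\MPhat_d=\varprojlim\Gamma_d(n)$.

DeMarco proved that $\Gamma_d(n')\to\Gamma_d(n)$ is a homeomorphism whenever $n'\geq n$ and $(1-1/d)^{n-1}<1/2$ \cite[Theorem 1.2 and \S6]{D:finite}. She left open whether these maps are isomorphisms, and noted that they would be if $\Gamma_d(n)$ were normal. Her theorem and the finiteness of normalization do imply that the tower of varieties is eventually constant, but give no bound on where this happens. We find the exact level. Set
$$N=N(d)=\min\left\{n:\left(1-\tfrac1d\right)^n\le\tfrac12\right\}.$$
For $d=2,\dots,10$ its values are $1,2,3,4,4,5,6,6,7$.

\begin{theorem}\label{embedding}
For $d\ge2$ and $n\ge1$, the following are equivalent:
\begin{enumerate}
\item $\Gamma_d(n')\to\Gamma_d(n)$ is an isomorphism of projective varieties for all $n'\ge n$;
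\item $\MPhat_d\to\Gamma_d(n)$ is injective;
\item $n\ge N(d)$.
\end{enumerate}
For each $n<N(d)$, the map $\Gamma_d(n+1)\to\Gamma_d(n)$ has a fiber of positive dimension.
\end{theorem}

\begin{cor}\label{morphism}
The space $\MPhat_d$ is the projective variety $\Gamma_d(N(d))$, and $f\mapsto f^n$ extends to a morphism $\MPhat_d\to\MPhat_{d^n}$ for every $n$.
\end{cor}

Thus the tower is constant as a tower of varieties already before the first level covered by the topological statement of \cite{D:finite}. The sufficient condition suggested there could not have given this.

\begin{theorem}\label{nonnormal}
The variety $\MPhat_d$ is not normal for any $d\ge3$.
\end{theorem}

In related work, Nie and Okuyama showed that for a polynomial over a non-archimedean field, the locus of potential semistable reduction of $f^n$ does not depend on $n\ge d-1$ \cite[Theorem 4]{NO}. For rational maps, the analogous tower does not stabilize in degree $2$ \cite{D:quad} (see also \cite{Okuyama}), and Kiwi and Nie proved that the barycentered maximal measure extends continuously to its limit in every degree \cite{KN}.

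To prove Theorem \ref{embedding} we must express $[f^n]$ holomorphically in terms of $[f],\dots,[f^N]$ near a boundary point. In \S\ref{algebraic} we recover rescaled copies of $f$ as composition factors of an iterate, and compare their scales using classical seminvariants. In \S\ref{separation} we separate the different branches which may pass through the point. In \S\ref{GIT} we write each polynomial function of $f^n$ as a \emph{sum} of functions, each depending on a single earlier iterate. This additive form is what allows us to pass to the GIT quotients.

\heading{Background.}
The measure $\mu_f$ has no atoms, is supported on the Julia set $J(f)$, and satisfies $f^*\mu_f=d\mu_f$ \cite{Brolin}.

Let $\Ratbar_D\simeq\P^{2D+1}$ be the space of pairs of binary forms of degree $D$, up to scale. If $\deg P\le D$, we abbreviate $(w^DP(z/w):bw^D)$ to $(P:b)$. These points form a linear subspace $\Polybar_D$. We need one case of the numerical criterion of \cite[Proposition 2.2]{Silverman}, as recorded in \cite[\S6]{D:finite}. If every root of $P$ has multiplicity at most $D/2$, then
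\begin{equation}\label{criterion}
(P:0)\text{ is semistable if }\deg P>\tfrac D2,\text{ and stable if }\deg P>\tfrac{D+1}2 .
\end{equation}
The fiber of the quotient map through a stable point $g$ is a single orbit. By Luna's slice theorem \cite{Luna}, there is a local transversal $\Sigma$ to this orbit at $g$, invariant under the finite stabilizer $G$, such that $\Sigma/G$ is biholomorphic to a neighborhood of $[g]$ in $\Mbar_D$.

\section{Frames and polynomials}\label{frames}

This section describes the limits of a divergent sequence in rescaled coordinates. The method of successive rescalings and formula \eqref{pullback} come from DeMarco and Faber \cite[\S2]{DF}; see also \cite[\S2]{KN}. Lemmas \ref{ladder} and \ref{balanced} recast arguments which are carried out with trees in \cite{D:finite}. We include proofs because we need the composition structure of the limits.

Here $f$ denotes a sequence in $\Poly_d$ which diverges in $\MP_d$, with $\mu_f\to\mu$. We suppress the index and pass to subsequences freely.

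\heading{Frames.}
A \emph{frame} is a sequence $\phi$ in $\Aut(\C)$. A sequence of points or sets is \emph{bounded in $\phi$} if its image under $\phi^{-1}$ is uniformly bounded. Start from $\phi_0=\mathrm{id}$. Subtracting constant terms and dividing by largest coefficients, we find frames $\phi_j$ with
\begin{equation}\label{rescale}
\phi_{j+1}^{-1}\circ f\circ\phi_j\to h_j ,
\end{equation}
where $h_j$ is a polynomial of degree $e_j\ge1$, which we may take to be monic. Exactly $e_j-1$ critical points of $f$ are bounded in $\phi_j$. Put
$$P_n=h_{n-1}\circ\cdots\circ h_0,\qquad E_n=\deg P_n=e_0\cdots e_{n-1}.$$
Let $\mu_j$ be the restriction to $\C$ of the limit of $\phi_j^*\mu_f$. The push-forwards of a compactly supported continuous function under the maps \eqref{rescale} converge uniformly and have uniformly bounded supports. Hence
\begin{equation}\label{pullback}
\mu_j=d^{-1}h_j^*\mu_{j+1},\qquad \mu(\C)=d^{-j}E_j\,\mu_j(\C).
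\end{equation}
We write $\dv P$ for the counting measure of the roots of $P$, with multiplicity.

\begin{lemma}\label{ladder}
Suppose $\mu(\C)>0$. There is an $\ell\ge0$ such that $e_j<d$ for $j<\ell$ and $e_j=d$ for $j\ge\ell$. The Julia set is bounded in $\phi_\ell$, and shrinks to a point in $\phi_n$ for $n>\ell$. If this point is placed at $0$, then
\begin{equation}\label{limitmeasure}
\mu|_\C=d^{-n}\dv P_n\qquad(n>\ell).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $J=J(f)$ is bounded in some frame. By the Gauss--Lucas theorem so are all the critical points, and the rescaled limit of $f$ from that frame has degree $d$. Then $J=f(J)$ is bounded in the image frame, and it shrinks to a point there. For otherwise its diameter would be bounded above and below in both frames, the transition maps would converge in $\Aut(\C)$, and $[f]$ would converge.

Apply this to a frame $\omega$ in which $J$ contains $0$ and has diameter $1$. We obtain a limit $h_*$ of degree $d$, which we normalize so that $J$ shrinks to $0$ in the image frame. Since $J=f^{-1}(J)$, the sets $\omega^{-1}(J)$ tend to $h_*^{-1}(0)$. So $h_*$ has at least two distinct roots.

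By \eqref{pullback}, every $\mu_j$ is nonzero, so some point of $J$ is bounded in $\phi_j$. If $J$ itself is not bounded in $\phi_j$, then $\omega^{-1}\phi_j$ tends to a constant, which is a root of $h_*$. Counting critical points, this root has multiplicity at least $e_j$, and so $e_j<d$. Finally, \eqref{pullback} shows that $e_j=d$ for some $j$. Take $\ell$ to be the first such $j$. For $n>\ell$ we have $\mu_n=\delta_0$, which gives \eqref{limitmeasure}.
\end{proof}

\begin{lemma}\label{nested}
Suppose that $\mu(\C)>1/2$, or that $\mu(\C)>0$, $d\ge3$ and $e_j=d-1$ for all $j<\ell$. Then we can take $\phi_j(z)=\rho_jz$, with $\rho_j/\rho_{j+1}\to0$. With this choice \eqref{limitmeasure} holds, and $h_{j+1}$ vanishes at $0$ to order at least $e_j$. In particular $e_0\le e_1\le\cdots$.
\end{lemma}

\begin{proof}
Some sequence of points is bounded in both $\phi_j$ and $\phi_{j+1}$. Under the first hypothesis, this holds because $\mu_j(\C)$ and $\mu_{j+1}(\C)$ exceed $1/2$. Under the second, use a point of $J$ if $j+1\ge\ell$. If $j+1<\ell$, both frames collapse to the unique root of $h_*$ of multiplicity $d-1$, and the $d-2$ critical points which tend to this root are bounded in both.

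Let $\rho_j$ be the derivative of $\phi_j$. If $\rho_{j+1}/\rho_j$ were bounded, then $\phi_j^{-1}\phi_{j+1}$ would have bounded coefficients. For $j<\ell$ this gives $\mu_j(\C)\ge\mu_{j+1}(\C)$, against \eqref{pullback}. For $j\ge\ell$, the maps $\phi_j^{-1}f\phi_j$ would tend to a polynomial of degree $d$ or to a constant. The former contradicts divergence, and the latter would put $J$ inside an invariant disk.

Thus $\phi_{j+1}^{-1}\phi_j$ tends to a constant. By induction the origin is bounded in every frame, so we may replace $\phi_j$ by $\rho_jz$. The Julia set then shrinks to $0$ in $\phi_n$ for $n>\ell$. On passing from $f(\rho_jz)$ to $f(\rho_{j+1}z)$, the ratio of the coefficient of $z^i$ to that of $z^{e_j}$ is multiplied by $(\rho_j/\rho_{j+1})^{e_j-i}$. This tends to $0$ for $i<e_j$.
\end{proof}

\heading{Balanced limits.}
Call $\mu$ \emph{balanced} if $\mu(\C)>1/2$ and no point has mass greater than $1/2$.

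\begin{lemma}\label{balanced}
If $\mu(\C)>1/2$, then $E_j>d^j/2$ and $e_j>d/2$ for all $j$, and
\begin{equation}\label{deficit}
\sum_{j<\ell}(d-e_j)\le N-1 .
\end{equation}
If $\mu$ is balanced, then for every $n>\ell$ the iterates $f^n$ tend to the stable point $(P_n:0)$. Every divergent sequence has a subsequence which can be conjugated to have a balanced limit.
\end{lemma}

\begin{proof}
We have $\mu(\C)=\prod_{j<\ell}(e_j/d)$ and $e_j/d\le(1-1/d)^{d-e_j}$. This proves the first assertion.

By Lemma \ref{nested}, $f^n/\rho_n\to P_n$ and $\rho_n\to\infty$. For $n>\ell$, the degree $E_n>d^n/2$ is a multiple of $d$, so it is not $(d^n+1)/2$. Stability follows from \eqref{criterion} and \eqref{limitmeasure}.

For the last assertion, conjugate $f$ so that the unit disk is a smallest closed disk of measure at least $\theta=1/2+d^{-N}/4$. In the limit, $\mu(\C)\ge\theta$, and no point of $\C$ has mass greater than $\theta$. By \eqref{limitmeasure} and \eqref{deficit} these masses are multiples of $d^{-N}$, so they are at most $1/2$.
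\end{proof}

\section{Maximal measures}\label{measures}

We begin with a family which is extremal for both Theorem \ref{atoms} and Theorem \ref{embedding}.

\heading{The extremal family.}
Fix $k\ge1$ and $\kappa\in\C\setminus\{0,-1\}$. For small $s>0$ put $\rho_0=1$, $\rho_{j+1}=\rho_j^{d-1}/s$, and
\begin{equation}\label{family}
f(z)=\frac1s\left(1+z^{d-1}+\frac{\kappa}{\rho_k}z^d\right).
\end{equation}
As $s\to0$, there are fixed points near the roots of $1+z^{d-1}$ whose multipliers tend to infinity, so $[f]$ diverges. Moreover,
$$\frac{f(\rho_jz)}{\rho_{j+1}}\to
\begin{cases}1+z^{d-1}& j=0,\\ z^{d-1}&0<j<k,\\ z^{d-1}(1+\kappa z)&j=k.\end{cases}$$
The Julia set lies in a disk about $0$ of radius $O(\rho_k)$, because $|f(z)|>2|z|$ outside such a disk. By \eqref{pullback}, the limit measure on $\C$ is $d^{-k-1}\dv P$, where
\begin{equation}\label{familylimit}
P=q^{d-1}(1+\kappa q),\qquad q=(1+z^{d-1})^{(d-1)^{k-1}} .
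\end{equation}
The critical values of $q$ lie in $\{0,1\}$. So $P$ has $(d-1)^k$ simple roots where $q=-1/\kappa$, and $d-1$ further roots of multiplicity $(d-1)^k$.

\heading{Proof of Theorem \ref{atoms}.}
We must count the distinct roots of $P_{\ell+1}$, which has degree $dE_\ell$. For $d=2$ this degree is $2$, and for $\ell=0$ it is $d$, so assume $d\ge3$ and $\ell\ge1$. The definition of $\alpha$ says that $(1-1/d)^{\alpha+1}=1/d$. Therefore
$$E_\ell\,\mu(\C)^\alpha=\prod_{j<\ell}d\left(\frac{e_j}{d}\right)^{\alpha+1}\le\prod_{j<\ell}d^{\,1-(d-e_j)} .$$
If some $e_j\le d-2$, this gives $dE_\ell\le\mu(\C)^{-\alpha}$, and we are done.

Otherwise $E_\ell=\mu(\C)^{-\alpha}$, and Lemma \ref{nested} applies. It shows that $P_\ell$ is a power of $h_0$ and that $h_\ell=z^{d-1}(z-w)$ for some $w$. So $P_{\ell+1}$ has at most $(d-1)+E_\ell$ distinct roots. The family \eqref{family} attains this bound with $\ell=k$.
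\qed

\section{Algebraic limits}\label{algebraic}

In this section we find quantities which depend holomorphically on a single iterate near a boundary point.

\heading{The local setting.}
Fix $p\in\Gamma_d(N)\setminus\MP_d$. By Lemma \ref{balanced}, the last coordinate of $p$ is the orbit of a stable point $(P_N:0)$. So the balanced limit measures of all sequences with $[f]\to p$ are affinely equivalent. Fix one of them, $\mu$, with $\int_\C z\,d\mu=0$, and write
$$f\to p\qquad\text{to mean}\qquad [f]\to p\ \text{ and }\ \mu_f\to\mu .$$
Every class near $p$ has a representative with $\mu_f$ near $\mu$. From now on, functions of $f$ and sets of polynomials are regarded as germs as $f\to p$. Every sequence $f\to p$ has a subsequence as in Lemma \ref{nested}.

Until the proof of Theorem \ref{embedding}, we assume that $\mu(\C)<1$. Then $\ell\ge1$ and $d\ge3$.

A monic right composition factor of $P_N$ is determined by its degree, up to an additive constant (compare \cite{Ritt}). Indeed, up to a constant it is the polynomial part of the expansion at infinity of the appropriate fractional power of $P_N$. Thus for $j\le N$ the projective class of $f^j-f^j(0)$ has finitely many possible limits, of distinct degrees. Taking the nearest one, we may regard $E_j$, $e_j$ and $\ell$ as functions of $f$. Put
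$$e=e_{\ell-1},\qquad m=d-e .$$
By Lemmas \ref{nested} and \ref{balanced},
\begin{equation}\label{lm}
1\le m<d/2,\qquad \ell m\le N-1,\qquad E_j=d^j\mu(\C)\quad(j\ge\ell).
\end{equation}

A \emph{type} $X$ is the set of $f$ with a given pair $(\ell,m)$, provided its germ is nonempty. Since $P_N$ may have inequivalent decompositions, we must allow for several types. Let $\lambda$ be the largest value of $\ell$ which occurs, and put
$$r=N-1-\lambda\ge0,\qquad n_0=\min(\lambda+2,N).$$
For $k\le\lambda$, let $Y_k$ be the union of the types with $\ell\le k$.

For $n>\lambda$, the polynomial $P_n$ is determined by $\mu$, and $f^n\to g_n=(P_n:0)$. Let $S_n$ be the ring of germs $\Psi(f^n)$, where $\Psi$ is holomorphic near $g_n$ in $\Polybar_{d^n}$. Let $S_n(Y)$ be the ring of their restrictions to a set $Y$. An element of either ring has a limit, and is a unit if that limit is nonzero. We say that a polynomial in $z$ belongs to a ring if its coefficients do.

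\heading{Composition factors.}
The inequality $E_j>d^j/2$ enters through the following lemma.

\begin{lemma}\label{immersion}
Let $P$ be monic of degree $E$, with $P(0)=0$ and $D/2<E\le D$, and let $1\le\deg h\le d$. Consider the pairs $(L,B)$ with $\deg L\le d$, $\deg B\le D$, $B(0)=0$, and with the coefficient of $z^E$ in $B$ equal to $1$. The map $(L,B)\mapsto L\circ B$ is an immersion at $(h,P)$, and so has a local holomorphic left inverse.
\end{lemma}

\begin{proof}
A vector in the kernel satisfies $\dot L\circ P+(h'\circ P)\dot B=0$. So $\dot B=u\circ P$ with $u=-\dot L/h'$. Since $P$ is surjective, $u$ is a polynomial, and its degree is at most $D/E<2$. The two conditions on $B$ now force $u=0$.
\end{proof}

Write $f=\sum a_iz^i$ and $c=-a_{d-1}/(da_d)$, so that
$$f(z+c)-c=a_d\,(z^d+\gamma_2z^{d-2}+\cdots+\gamma_d).$$
Let $1/\beta_j$ be the coefficient of $z^{E_j}$ in $f^j$. In the notation of Lemma \ref{nested}, $\beta_j\rho_j\to1$. Define $B_j$ and $L_j$ by
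$$B_j=\beta_j\,(f^j-f^j(0)),\qquad B_{j+1}=L_j\circ B_j .$$
For $j\ge\ell$, the leading coefficient $\beta_{j+1}a_d/\beta_j^d$ of $L_j$ tends to $1$. So there are unique germs $b_j$, $j\ge\ell$, with
$$b_\lambda=\beta_\lambda,\qquad b_{j+1}=b_j^d/a_d,\qquad b_j/\beta_j\to1 .$$
For $j\ge\ell$ put
$$A_j=b_j(f^j-c),\qquad R_j=z^d+\sum_{i=2}^d\gamma_ib_j^i\,z^{d-i},\qquad t_j=b_{j+1}/b_j .$$
Then
\begin{equation}\label{recursion}
A_{j+1}=R_j\circ A_j,\qquad R_{j+1}(t_jz)=t_j^dR_j(z),\qquad t_{j+1}=t_j^d .
\end{equation}
For $k\ge\ell$, define $H_k$ by $A_k=H_k\circ B_{k-1}$. With $\sigma_k=b_k/\beta_{k-1}$ and $\tau_k=b_k(f^{k-1}(0)-c)$, we have
\begin{equation}\label{compare}
R_k(\sigma_kz+\tau_k)=t_kH_k(z).
\end{equation}

\begin{lemma}\label{extract}
Let $k\le\lambda<n$. The ring $S_n(Y_k)$ contains
$$b_n,\qquad A_j\ \ (k\le j<n),\qquad R_j\ \ (k\le j\le n-2),\qquad R_{n-1}+b_nc .$$
On each type $X\subset Y_k$, the polynomial $H_k$ belongs to $S_n(X)$ and tends to a monic polynomial of degree $e_{k-1}$.
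\end{lemma}

\begin{proof}
The number $\beta_n$ and the coefficients of $\beta_nf^n$ are affine coordinates of $f^n$ near $g_n$. On $Y_k$ the degrees $E_j$, $j\ge k$, are constant, so $B_j$ and $L_j$ have limits. Descending induction with Lemma \ref{immersion} gives $B_j,L_j\in S_n(Y_k)$ for $k\le j<n$. On a single type $E_{k-1}$ is also constant, so there we can take one more step.

The leading coefficients of the $L_j$ determine the ratios $b_j/\beta_j$, $k\le j\le n$, holomorphically. The mean of the roots of $L_j$ is $\beta_j(c-f^j(0))$. Subtracting it from $B_j$ and multiplying by $b_j/\beta_j$ gives $A_j$. Thus $A_j$ and $b_nf^n$ are obtained from $B_j$ and $B_n$ by affine maps which are invertible over $S_n(Y_k)$. Composing the $L_j$ with these maps and their inverses gives $R_j$, $R_{n-1}+b_nc$ and $H_k$.
\end{proof}

\heading{Comparing scales.}
To use \eqref{compare} without knowing $\tau_k$, we need functions of a polynomial which are unchanged by translation. They are supplied by the classical construction of seminvariants as symmetrized products of differences of roots.

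\begin{lemma}\label{semi}
Let $0\le i<d/2$ and $k\in\{2,3\}$. There is a form $Q_{i,k}$ of degree $k$ in the coefficients of a polynomial $H$ of degree at most $d$ such that
\begin{enumerate}
\item $Q_{i,k}(H(\sigma z+\tau))=\sigma^{k(d-i)}Q_{i,k}(H)$;
\item $Q_{i,k}(H)\ne0$ if $\deg H=d-i$, and $Q_{i,k}(H)=0$ if $\deg H<d-i$;
\item $Q_{i,2}$ does not involve the constant term of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $H=a\prod_{j=1}^d(z-z_j)$, put
$$Q_{i,k}(H)=a^k\sum_\pi\ \prod_{j=1}^i\,(z_{\pi(2j)}-z_{\pi(2j-1)})^{k-1}(z_{\pi(2j)}-z_{\pi(2j+1)}),$$
where $\pi$ runs over the permutations of $\{1,\dots,d\}$. The sum is symmetric and has degree at most $k$ in each root, so $Q_{i,k}$ is a form of degree $k$ in the coefficients. The sum is translation invariant and homogeneous of degree $ki$. This gives (1), and also (3), since $2i<d$.

A monic $H$ of degree $d-s$ is the limit of $H(z)\prod_{j=1}^s(1-z/w_j)$ as the $w_j\to\infty$. So $Q_{i,k}(H)$ is, up to sign, the coefficient of $(w_1\cdots w_s)^k$ in the sum. It vanishes if $s>i$. If $s=i$, a term contributes only when the $w_j$ occupy $i$ pairwise non-adjacent positions among $2,\dots,2i$. These must be the even positions, and then the term contributes $1$.
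\end{proof}

Now fix a type $X$. Write $H=H_\ell$, $\sigma=\sigma_\ell$ and $t=t_\ell$. Let $y\in S_n(X)$ be the coefficient of $z^d$ in $H$, and set $x=\sigma^m/y$. By \eqref{compare},
$$t=\sigma^d/y=\sigma^ex,\qquad t^m=x^dy^e .$$
The \emph{exponents} of a Laurent monomial $\sigma^uy^{u'}$ are the rational numbers $(\xi,\eta)=(u/m,\,u/m+u')$. When $m$ divides $u$, the monomial equals $x^\xi y^\eta$.

Let $\rep{j}=(d^j-1)/(d-1)$, so that $b_j=b_\ell\, t^{\rep{j-\ell}}$. Put $v_{\ell-1}=1$ and
$$v_j=\frac{\sigma\,b_j}{y\,b_\ell}=\sigma^{\rep{j-\ell+1}}\,y^{-\rep{j-\ell}-1}\qquad(j\ge\ell).$$
For $j\geq \ell$, the exponents of $v_j$ are
\begin{equation}\label{exponents}
\xi_j=\frac{\rep{j-\ell+1}}m,\qquad \eta_j=\frac{1+e\rep{j-\ell}}m-1>\rep{j-\ell}-1 .
\end{equation}
The monic polynomial $y^{d-1}H(z/y)$ belongs to $S_n(X)$. By \eqref{compare}, translating the mean of its roots to $0$ gives $z^d+\sum\theta_iz^{d-i}$ with $\theta_i=\gamma_i(yb_\ell/\sigma)^i$. Hence, for $n>\lambda$,
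\begin{equation}\label{theta}
\gamma_ib_j^i=\theta_iv_j^i,\qquad \theta_i\in S_n(X)\qquad(2\le i\le d,\ j\ge\ell).
\end{equation}
If $\ell=1$, then $\sigma=b_1$ and $H=\sigma(f-c)$, whose roots have mean $c$. So
\begin{equation}\label{ellone}
b_j=yv_j\quad\text{and}\quad yc\in S_n(X)\qquad\text{when }\ell=1.
\end{equation}

\begin{lemma}\label{cusp}
For $n\ge n_0$, we have $x^2,x^3\in S_n(X)$ on every type $X$, and $A_{\lambda+1}\in S_n$. In particular $x^\xi y^\eta\in S_n(X)$ for all integers $\xi,\eta\ge0$ with $\xi\ne1$.
\end{lemma}

\begin{proof}
By \eqref{compare} and Lemma \ref{semi},
\begin{equation}\label{xk}
Q_{m,k}(R_\ell)=x^k\,Q_{m,k}(H)\qquad(k=2,3),
\end{equation}
and $Q_{m,k}(H)$ is a unit of $S_n(X)$. So Lemma \ref{extract} gives the first claim when $n\ge\ell+2$. It gives the second when $n\ge\lambda+2$.

There remains the case $n=N=\lambda+1$. A type with $\ell=\lambda$ then has $e_j=d-1$ for all $j<\ell$, by \eqref{deficit}. So $\mu(\C)$ has exact denominator $d^\lambda$, and there is no other type. Here $m=1$ and $v_\ell=x$. Since $y^{d-1}H(z/y)\to z^d+z^{d-1}$, we find
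$$\theta_i\to(1-i)\tbinom di(-1/d)^i\ne0.$$
The nonconstant coefficients $\theta_ix^i$ of $R_\ell$ lie in $S_N$. This gives $x^2\in S_N$, and also $x^3\in S_N$ if $d\ge4$. If $d=3$, then $N=2$ and $\ell=1$, and the constant term of $R_1+b_2c$ is $\theta_3x^3+(yc)x^4y^2$. Again $x^3\in S_N$. Now $R_\ell\in S_N$ by \eqref{theta}, and so $A_{\lambda+1}=R_\ell\circ A_\ell\in S_N$.
\end{proof}

\section{Separating the types}\label{separation}

The formulas of \S\ref{algebraic} depend on the type. We show here that a sufficiently high monomial in $x$ and $y$ can be extended by zero to the other types.

\heading{Numerical constraints.}
All types have the same mass $\mu(\C)$, and this limits which of them can occur together.

\begin{lemma}\label{arithmetic}
Let $(\ell,m)$ be a type.
\begin{enumerate}
\item If $\ell\ge2$ and $m\ge2$, then $m\le r$.
\item If $\ell=1$ and $m\ge2$, there is an $n'$ with $\lambda+2\le n'\le N-1$ and $\gcd(\rep{n'},m)=1$.
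\item If there is more than one type, then $r\ge4$ and the number of types is at most $d^{r-2}/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d-m_j$, $0\le j<\lambda$, be a sequence of degrees which occurs in a type whose first entry is $\lambda$. Let $u$ be the number of $j$ with $m_j=1$. By \eqref{deficit} and \eqref{lm},
\begin{equation}\label{product}
\lambda-u\le\sum(m_j-1)\le r,\qquad \prod(d-m_j)=d^{\lambda-\ell}E_\ell ,
\end{equation}
where $E_\ell$ refers to the given type. So $(d-1)^u$ divides $E_\ell\le(d-m)^\ell$. It follows that $u\le\ell$ and $\lambda-\ell\le r$, and both inequalities are strict if $m\ge2$.

(1) We have $2(m-1)\le\ell(m-1)\le N-1-\ell=r+\lambda-\ell<2r$.

(2) Since $d\ge2m+1$, we have $(1-1/d)^{m+1}\ge(1+\frac1{2m})^{-m-1}>1/2$. (For $m=2$ the middle term is $64/125$, and for $m\ge3$ it exceeds $\exp(-2/3)$.) Hence $m+1\le N-1$.

Next, $u=0$, so $2\lambda\le N-1$. If equality held, then $\lambda\ge2$ and every $m_j=2$, so $(d-2)^\lambda=d^{\lambda-1}(d-m)$. Then $d\ge5$ would be a power of $2$, and comparing powers of $2$ would give $\lambda\ge3(\lambda-1)$, which is false. Hence $2\lambda+1\le N-1$.

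Let $m_*$ be the largest divisor of $m$ prime to $d$. Modulo $m_*$, the recursion $\rep{j+1}=d\rep j+1$ is invertible, so $\rep j$ is periodic with some period $\pi\le m$. Let $n'$ be the least integer with $n'\ge\lambda+2$ and $n'\equiv1\pmod\pi$. Then $\rep{n'}\equiv1$ modulo both $m_*$ and $d$, so it is prime to $m$. If $\pi>\lambda$, then $n'=\pi+1\le m+1$. Otherwise $n'\le\lambda+1+\pi\le2\lambda+1$.

(3) At most one type has $\ell=1$, so $\lambda\ge2$. Suppose that $r\le3$.

If some type has $\ell<\lambda$, then by \eqref{product} $d$ divides $\prod m_j\le2^r\le8$. As every $m_j<d/2$, this forces $d=8$, with three of the $m_j$ equal to $2$. But then $\mu(\C)\le(3/4)^3<1/2$.

If every type has $\ell=\lambda$, then $\lambda(m-1)\le3$, so there are two types, with $m=1$ and $m=2$. In particular $d\ge5$. Because of the first type, $d-1$ divides $E_\lambda$. Take the $m_j$ from the second, so that all $m_j\geq2$. Then $d-1$ divides $\prod(m_j-1)$, which is $1$ or $2$. This is impossible.

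So $r\ge4$. Then $N=\lambda+r+1\ge7$, whence $d\ge10$. There are at most $r+1$ values of $\ell$ and fewer than $d/2$ values of $m$, and $(r+1)d/2\le d^{r-2}/4$.
\end{proof}

\heading{Extension by zero.}
On a type $X$, put $K=\lfloor d^{N-\ell-1}/2\rfloor$. Call $x^\xi y^\eta$ \emph{small} if $\xi$ and $\eta$ are integers with $\xi\ge\max(2,K)$ and $\eta\ge K$.

\begin{prop}\label{cutoff}
For $n\ge n_0$, the function which equals a small monomial on $X$ and vanishes on the other types belongs to $S_n$.
\end{prop}

\begin{proof}
If $X$ is the only type, this follows from Lemma \ref{cusp}. Otherwise $r\ge4$, so $n\ge\lambda+2$. Let $X$ have invariants $(\ell,m)$, and let $X'$ be another type, with invariants $(\ell',m')$. We construct an element of $S_n$ which vanishes on $X'$ and is a unit times a monomial on $X$.

Let $k=\max(\ell,\ell')$, and let $i$ and $i'$ be the values of $d-e_{k-1}$ on $X$ and $X'$. Thus $i=m$ if $k=\ell$, and $i=0$ otherwise; in all cases $i\ne i'$. Put $q_{j,s}=Q_{s,2}(R_j)$. By \eqref{recursion}, $q_{j+1,s}=t_j^{2s}q_{j,s}$. By Lemmas \ref{extract} and \ref{semi}(3), the ring $S_n(Y_k)$ contains
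$$Z=q_{k,i}^{\,m(d-i')}\,q_{k+1,m}^{\,i'}\,q_{k,m}^{\,i},\qquad
Z'=q_{k,i'}^{\,m(d-i)}\,q_{k+1,m}^{\,i}\,q_{k,m}^{\,i'} .$$
With $F_s=q_{k,s}/t_k^2$ and $W=q_{k,m}^{i+i'}t_k^{2md}$, these read
$$Z=WF_i^{\,m(d-i')},\qquad Z'=WF_{i'}^{\,m(d-i)}.$$
Now \eqref{compare} gives $F_s=\sigma_k^{-2(d-s)}Q_{s,2}(H_k)$. Therefore on $X$ we have $Z'=\psi Z$, where
$$\psi=Q_{i',2}(H_k)^{m(d-i)}\big/\,Q_{i,2}(H_k)^{m(d-i')}\in S_n(X).$$
By Lemma \ref{semi}(2), the denominator is a unit, and $\psi\to0$ if $i'<i$. In the same way $Z=\psi'Z'$ on $X'$, where $\psi'\in S_n(X')$, and $\psi'\to0$ if $i<i'$.

Extend $Z,Z',\psi,\psi'$ to elements of $S_n$. Then $\psi\psi'\to0$. The function $Z-\psi'Z'$ vanishes on $X'$, and on $X$ it equals $(1-\psi\psi')Z$, a unit times $Z$.

By \eqref{xk}, on $X$ the function $q_{j,m}$ is a unit times
$$x^2t^{2m\rep{j-\ell}}=x^{2\rep{j-\ell+1}}y^{2e\rep{j-\ell}},$$
while $q_{j,0}$ is a nonzero constant. So $Z$ is a unit times $x^\xi y^\eta$ with $\eta\le\xi$. If $k=\ell$, then
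$$\xi=2m(d-i')+2(d+1)i'+2m\le2(d+1)(m+i')<2d^2.$$
If $k>\ell$, then $\xi=2i'\rep{k-\ell+2}<d^{k-\ell+2}$. In both cases $\xi\le2d^{\lambda-\ell+2}$.

Multiply these functions over all $X'\ne X$. The product vanishes off $X$, and on $X$ it is a unit times $x^\xi y^\eta$, where by Lemma \ref{arithmetic}(3)
$$\eta\le\xi\le\left(\tfrac14d^{r-2}-1\right)2d^{\lambda-\ell+2}\le K-2 .$$
By Lemma \ref{cusp}, every small monomial is a multiple of this one in $S_n(X)$.
\end{proof}

\section{Moduli space compactification}\label{GIT}

We keep the notation of \S\ref{algebraic}. Two statements remain before the proof of Theorem \ref{embedding}. The first expresses the later iterates through the earlier ones, and the second removes the choice of coordinate on $\C$.

\heading{Later iterates.}

\begin{prop}\label{sum}
Let $n>N$. Every polynomial in $b_n$ and the coefficients of $b_nf^n$ lies in the vector space $S_{n_0}+\cdots+S_N$.
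\end{prop}

\begin{proof}
We have
$$b_nf^n=b_nc+R_{n-1}\circ\cdots\circ R_{N-1}\circ A_{N-1}.$$
Call the coefficients of $A_{N-1}$ and the nonconstant coefficients of $R_{N-1}$ \emph{old}. They lie in $S_N$ by Lemma \ref{extract}. Call
$$\gamma_db_{N-1}^d,\qquad \gamma_ib_j^i\ \ (j\ge N),\qquad b_n,\qquad b_nc$$
\emph{new}. It is enough to treat a monomial $w$ in the old and new quantities with at least one new factor. For each type $X$ we will find $n'\in[n_0,N]$ such that $w|_X$ lies in the ideal of $S_{n'}(X)$ generated by the small monomials. By Proposition \ref{cutoff}, the extension of $w|_X$ by zero then lies in $S_{n'}$, and summing over the types finishes the proof.

\medskip
\emph{Case 1: $m=1$ or $\ell\ge2$.} Here $N\ge\ell m+1\ge\ell+2m-1$. For $j,j'\ge\ell-1$, write $j\sim j'$ if $\rep{j-\ell+1}\equiv\rep{j'-\ell+1}\pmod m$. These residues form an orbit of the map $s\mapsto ds+1$ on a set with $m$ elements. So for any $j_0\geq\ell-1$, each $j\ge j_0$ is equivalent to some $j'\le j$ in $[j_0,j_0+m-1]$.

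If $j\sim j'$ and $j>j'$, then $v_j/v_{j'}=x^\xi y^\eta$ with integers
\begin{equation}\label{gain}
\xi>2d^{j-\ell-1},\qquad \eta\ge\lfloor d^{j-\ell-1}\rfloor .
\end{equation}
Indeed, \eqref{exponents} gives $\xi\ge d^{j-\ell}/m$. It gives $\eta\ge e\,d^{j-\ell-1}/m$ if $j'\ge\ell$, and $\eta\ge\rep{j-\ell}$ if $j'=\ell-1$.

Choose $n'\sim n$ with $N-m<n'\le N$. Then $n'\ge\ell+m$. Also $n'\ge n_0$: if $m=1$ then $n'=N$, and otherwise $n'\ge N-r+1=\lambda+2$ by Lemma \ref{arithmetic}(1). For $j\ge\ell$, choose $j'\sim j$ with $\ell-1\le j'\le\min(j,\ell+m-2)$, and write
$$\gamma_ib_j^i=(\theta_iv_{j'}^i)\,(v_j/v_{j'})^i .$$
Since $j'\le n'-2$, the first factor lies in $S_{n'}(X)$, by Lemma \ref{extract} and \eqref{theta}. So does the second, by Lemma \ref{cusp}, because $i\ge2$. Hence every $R_j$ lies in $S_{n'}(X)$. By Lemma \ref{extract}, so do $b_{n'}c$ and all the old quantities.

By \eqref{gain}, the second factor is small if $j\ge N$, and also if $j=N-1$ and $i=d$. Finally, $b_n$ and $b_nc$ are the products of $b_{n'}$ and $b_{n'}c$ with the small monomial $v_n/v_{n'}$.

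\medskip
\emph{Case 2: $\ell=1$ and $m\ge2$.} Take $n'$ from Lemma \ref{arithmetic}(2). Then $3\le n'\le N-1$, and $A_2\in S_{n'}(X)$. By \eqref{recursion}, \eqref{theta} and \eqref{ellone}, $w|_X$ is an $S_{n'}(X)$-linear combination of monomials $\Pi$ in the $v_j$, $j\ge2$, each of which contains $v_{N-1}^d$ or some $v_j$ with $j\ge N$.

For $j\ge2$ the exponents $\xi_j$ and $\eta_j$ are positive and increasing. From \eqref{exponents} we get $\xi_N\ge d\xi_{N-1}$ and $\eta_N\ge d\eta_{N-1}$. So the exponents of $\Pi$ are at least those of $v_{N-1}^d$. Moreover, since $N\ge4$,
$$\xi_{N-1}>\eta_{N-1}>\rep{N-2}-1\ge d^{N-3}.$$

The power of $\sigma$ in $b_{n'}=yv_{n'}$ is $\rep{n'}$, which is prime to $m$. So $\Pi=b_{n'}^k\,x^\xi y^\eta$ for some $0\le k<m$ and integers $\xi,\eta$. As $n'\le N-1$, both $\xi$ and $\eta$ are at least
$$(d-m+1)\,d^{N-3}-(m-1)>e\,d^{N-3}>d^{N-2}/2 .$$
Thus $x^\xi y^\eta$ is small, and $b_{n'}\in S_{n'}$.
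\end{proof}

\heading{Passing to the quotient.}
The measure $\mu|_\C$ has at least two atoms and has mean $0$. So the affine maps preserving it form a finite group $G$ of rotations. This group is also the stabilizer of $g_n$ in $\Aut(\Chat)$, for each $n>\lambda$. Choose $s\ge2$ with $\int_\C z^s\,d\mu\ne0$. Then $\zeta^s=1$ for $\zeta\in G$.

Since $c$ is the mean of the critical points, it is bounded in the frame $\phi_\ell$. So $A_{\lambda+1}\to P_{\lambda+1}$. Let $z_1,z_2,\dots$ be those roots of $A_{\lambda+1}$ which tend to the roots of $P_{\lambda+1}$. They solve $f^{\lambda+1}(z)=c$, so they transform naturally under conjugation. Call $f$ \emph{normalized} if
$$\sum z_i=0,\qquad \sum z_i^s=d^{\lambda+1}\int_\C z^s\,d\mu .$$
There is a unique affine map $\phi_f$ near the identity for which $\phi_f^{-1}f\phi_f$ is normalized, and it depends holomorphically on $A_{\lambda+1}$. For a germ $w$, define
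$$\overline w(f)=\frac1{|G|}\sum_{\zeta\in G}w(\zeta^{-1}\phi_f^{-1}f\phi_f\zeta).$$
This linear operation does not refer to any particular $S_n$.

\begin{lemma}\label{descent}
If $n\ge n_0$ and $w\in S_n$, then $\overline w(f)=\Phi([f^n])$ for some function $\Phi$ holomorphic near $[g_n]$ in $\Mbar_{d^n}$.
\end{lemma}

\begin{proof}
By Lemma \ref{cusp}, $\phi_f\in S_n$. Since $G$ fixes $g_n$, it follows that $\overline w\in S_n$.

Next, $\overline w$ depends only on $[f]$. Suppose that $f\to p$ and $\phi^{-1}f\phi\to p$, with $\phi$ affine. For a large disk $\Delta$, both $\Delta$ and $\phi(\Delta)$ have $\mu_f$-measure bounded below by a constant greater than $1/2$. So they intersect. As $\mu$ is balanced, $\phi(\Delta)$ cannot shrink to a point, and by symmetry neither can $\phi^{-1}(\Delta)$. Hence $\phi$ stays in a compact subset of $\Aut(\C)$ and accumulates only on $G$. If both polynomials are normalized, uniqueness forces $\phi\in G$ eventually. So conjugate polynomials give the same sum.

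Write $\overline w=\Psi(f^n)$, with $\Psi$ holomorphic near $g_n$ in $\Ratbar_{d^n}$. Let $u_\eps(z)=z/(1+\eps z)$. For $g$ near $g_n$, consider the coefficient of $z^{E_n}$ in the second component of $u_\eps gu_\eps^{-1}$. At $g=g_n$ it has a simple zero at $\eps=0$. So it vanishes for a unique small $\eps=\eps(g)$, which is holomorphic in $g$. Put
$$\Psi_1(g)=\Psi(u_{\eps(g)}\,g\,u_{\eps(g)}^{-1}).$$
A M\"obius map $\phi$ near the identity factors as $\psi u_\eps$, with $\psi$ affine and near the identity. The coefficient in question vanishes on polynomials, so $\eps(\phi^{-1}f^n\phi)=\eps$, and
\begin{equation}\label{mobius}
\Psi_1(\phi^{-1}f^n\phi)=\overline w(\psi^{-1}f\psi)=\overline w(f).
\end{equation}
Replacing $f$ by $\zeta^{-1}f\zeta$, we see that the outer terms of \eqref{mobius} agree for $\phi$ near any $\zeta\in G$.

Now let $\Sigma$ be a Luna slice at $g_n$. The average of $\Psi_1|_\Sigma$ over $G$ descends to a holomorphic function $\Phi$ on $\Sigma/G$. Since $f^n$ is conjugate to a point of $\Sigma$ by a map near the identity, $\Phi([f^n])=\overline w(f)$.
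\end{proof}

\heading{Proof of Theorem \ref{embedding}.}
Clearly (1) implies (2). The first three steps below prove that (3) implies (1), and the fourth proves the rest.

\begin{enumerate}
\item[(a)]
Fix $n>N$. It suffices to show that $[f]\mapsto[f^n]$ extends holomorphically to a neighborhood of each $p\in\Gamma_d(N)$. The extensions then agree on overlaps and define a holomorphic map $\Gamma_d(N)\to\Mbar_{d^n}$. This map is algebraic, because both varieties are projective. So every $\Gamma_d(n')$ with $n'>N$ is the graph of a morphism on $\Gamma_d(N)$. Iteration is regular at nondegenerate maps, so let $p\notin\MP_d$, with balanced measure $\mu$.

\medskip\item[(b)]
Suppose $\mu(\C)=1$. Then $\ell=0$, and the first coordinate of $p$ is the orbit of a stable point $(P_1:0)$ with $\deg P_1=d$. Composing this pair of forms with itself $n$ times gives $(P_1^{d^{n-1}}:0)$, which is stable by \eqref{criterion}. So iteration is an invariant morphism from an invariant open neighborhood of $(P_1:0)$ in the stable locus to $\Mbar_{d^n}$. It descends to a neighborhood of the first coordinate of $p$.

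\medskip\item[(c)]
Suppose $\mu(\C)<1$. Let $I_0,\dots,I_M$ be $\SL_2$-invariant forms of one degree which embed $\Mbar_{d^n}$ in $\P^M$, and put $w_i=I_i(b_nf^n,b_n)$. By Proposition \ref{sum} and Lemma \ref{descent},
$$\overline w_i(f)=\sum_{n'=n_0}^N\Phi_{i,n'}([f^{n'}])$$
with each $\Phi_{i,n'}$ holomorphic. The vector $(\overline w_i(f))_i$ is an average of vectors on the line representing $[f^n]$. It tends to $(I_i(P_n,0))_i$, which is nonzero because $g_n$ is stable. Therefore
$$[f^n]=(\overline w_0(f):\cdots:\overline w_M(f)),$$
and the right side is holomorphic near $p$.

\medskip\item[(d)]
Let $1\le k<N$, so that $d\ge3$, and consider the family \eqref{family}. For $1\leq j\le k$,
$$f^j\to\big((1+z^{d-1})^{(d-1)^{j-1}}:0\big).$$
This point is semistable by \eqref{criterion}, since $(d-1)^j>d^j/2$. So $[f]$ tends to a point of $\Gamma_d(k)$ which does not depend on $\kappa$.

The limit measure is balanced, and $f^{k+1}$ tends to the stable point $(P:0)$, with $P$ as in \eqref{familylimit}. A conjugacy between two such points is affine and preserves the set of multiple roots of $P$, which are the roots of $1+z^{d-1}$. It is therefore a rotation preserving $q$, and the two values of $\kappa$ coincide. So $\Gamma_d(k+1)\to\Gamma_d(k)$ has an infinite fiber. As $\MPhat_d\to\Gamma_d(k+1)$ is surjective, this also shows that (2) implies (3). \qed
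\end{enumerate}

\heading{Proof of Corollary \ref{morphism}.}
For large $k$, Theorem \ref{embedding} identifies $\MPhat_d$ with $\Gamma_d(kn)$ and $\MPhat_{d^n}$ with $\Gamma_{d^n}(k)$. The required morphism keeps the coordinates whose index is a multiple of $n$.
\qed

\heading{Proof of Theorem \ref{nonnormal}.}
We exhibit a rational function which is bounded near a boundary point and is not regular there. Let $z_0$ and $z_1=2c-z_0$ be the roots of the derivative of $f$ of order $d-2$, and put
$$\chi(f)=\sum_{i=0,1}\frac{d\,(z_i-c)}{f(z_i)-z_i}.$$
This is a conjugation invariant rational function on $\Poly_d$, and so a rational function on $\Gamma_d(N)$.

Let $h=1+z^{d-1}$. We claim that
\begin{equation}\label{chi}
\chi(f)\to x\qquad\text{if}\quad f/a_{d-1}\to h\ \text{ and }\ 1/a_d\to x\in\C .
\end{equation}
Under these conditions $a_{d-1}\to\infty$, $c\to\infty$ and $z_0\to0$. So $f(z_0)-z_0\sim a_{d-1}$, and the first term of $\chi$ is asymptotic to $1/a_d$. Also $f(z_1)\sim(1-2/d)\,a_{d-1}(2c)^{d-1}$, so the second term tends to $0$.

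For small $x\ne0$, let $f=z^d/x+h/s$ with $s\to0$. Then $sf\to h$ and $xs^df(z/s)\to z^{d-1}(z+x)$. So $[f]$ tends to the point $p(x)\in\Gamma_d(N)$ whose coordinates are represented by the semistable point $(h:0)$ and the stable points
$$\big(T_x^{\,d^{n-2}}:0\big),\quad 2\le n\le N,\qquad\text{where } T_x=h^{d-1}(h+x).$$
The same formulas define $p(0)\in\Gamma_d(N)$.

The function $\chi$ is bounded near $p(0)$. Indeed, the balanced measure of $p(0)$ is $d^{-1}\dv h$ on $\C$. So any sequence $f\to p(0)$ has $\ell=1$, $e_0=d-1$ and $h_1\circ h_0=h^d$. Hence $h_0=h+\kappa$ and $h_1=(z-\kappa)^d$ for a constant $\kappa$, which is $0$ by Lemma \ref{nested}. This says that $f/a_{d-1}\to h$ and $1/a_d\to0$, so $\chi(f)\to0$ by \eqref{chi}.

If $\Gamma_d(N)$ were normal at $p(0)$, then $\chi$ would be the restriction of a function holomorphic near $p(0)$ in $\prod_{n\le N}\Mbar_{d^n}$, and \eqref{chi} would give $\chi(p(x))=x$. On the other hand, $T_x=(h+x/d)^d+O(x^2)$, so that
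$$(1+x/d)^{-d}\;T_x\big((1+x/d)^{1/(d-1)}z\big)=h^d+O(x^2).$$
Thus the coordinates of $p(x)$ have representatives within $O(x^2)$ of those of $p(0)$. This gives $\chi(p(x))=\chi(p(0))+O(x^2)$, a contradiction.
\qed

\end{document}
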